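# Rounding, stability and attainment in the submodular intersection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász's intersection theorem determines the largest mass of a finitely additive measure lying below two submodular setfunctions. Bérczi, Imolay and Schweitzer showed that for measurable matroids the same value is approached by common independent sets, and is attained under an expansion condition. We prove that every fractional solution is a weak limit of integral solutions, for matroids and for polymatroids. We also prove a stability version of Lovász's theorem, with an optimal constant. It follows that the integral optimum is attained whenever a certain compact set of real numbers is Lebesgue-null, and no weaker condition on this set suffices. As an application, every strongly ergodic regular bipartite graphing has a measurable perfect matching.

## 1. Introduction

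### Known results

Let $(J,\mathcal B)$ be a set-algebra. A *rank function* is an increasing submodular function $\varphi:\mathcal B\to[0,\infty)$ with $\varphi(\emptyset)=0$. Let $\mathrm{mm}(\varphi)$ be the set of nonnegative charges (finitely additive measures) $\alpha\le\varphi$. For two rank functions put

$$\mathcal P=\mathrm{mm}(\varphi_1)\cap\mathrm{mm}(\varphi_2),\qquad \nu=\inf_{X\in\mathcal B}\big(\varphi_1(X)+\varphi_2(X^c)\big).$$

Lovász's intersection theorem [Lo, Theorem 5.15] states that

$$\max_{\alpha\in\mathcal P}\alpha(J)=\nu. \tag{1}$$

Write $\mathcal F$ for the set of maximizers. Formula (1) is the fractional part of Edmonds' theorem [Ed]. Edmonds also proved that the intersection of two integral polymatroids has integral vertices. Lovász asked whether this can be generalized to the setting of (1) [Lo, Problem 10.5].

Whenever integrality is discussed, $\mathcal B$ is a σ-algebra and $\mu$ is a finite atomless measure on it. We identify $f\in L^1(\mu)$ with the measure $f(X)=\int_Xf\,d\mu$, and write $\langle w,f\rangle=\int wf\,d\mu$. Put

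$$P(\varphi)=\mathrm{mm}(\varphi)\cap L^1(\mu),\qquad P=P(\varphi_1)\cap P(\varphi_2).$$

For a rank function $r\le\mu$, call $I$ *independent* if $r(I)=\mu(I)$. We call $r$ a *matroid* if

**(M)** every independent subset of a set $X$ extends to an independent subset of $X$ of measure $r(X)$, called a *basis* of $X$.

On standard spaces these are the measurable matroids of Bérczi, Imolay and Schweitzer [BIS]. The strongest previous results I know are the following.

- For two matroids, the supremum of $\mu(I)$ over common independent sets is $\nu$ [BIS].
- This supremum is attained under a rank-expansion condition [BIS]. For bipartite graphings that condition is the linear expansion hypothesis of Lyons and Nazarov [LN].
- The supremum need not be attained, even for matchings in regular bipartite graphings [La, Ku]. For those graphings it is attained in the hyperfinite one-ended case [BKS].
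- The fractional theory extends to submodular flows [YZZ].

### New results

Call a rank function $\varphi$ *integral* if an integer point that can be increased fractionally can also be increased integrally. Precisely, whenever $x\ge0$ is integer-valued, $0\le g\ne0$ in $L^1$, and $x+g\in P(\varphi)$, there is a non-null $U\subseteq\{g>0\}$ with $x+1_U\in P(\varphi)$.

Every matroid is integral. Indeed, in that case $x=1_I$ with $I$ independent, $g$ vanishes on $I$, and $r(I\cup\{g>0\})>\mu(I)$, so (M) applies. Integral rank functions are the analogue of integral polymatroids.

**Theorem A (rounding).** *Let $\varphi_1,\varphi_2$ be integral, and let $f\in P$, $w_1,\dots,w_k\in L^\infty$ and $\varepsilon>0$. There is an integer-valued $x\in P$ such that*

$$\lfloor f\rfloor\le x\le\lceil f\rceil\qquad\text{and}\qquad |\langle w_j,x-f\rangle|<\varepsilon\quad(1\le j\le k).$$

*In particular, for two matroids, $\mathcal P$ is the weak closure of the set of indicators of common independent sets.*

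No convex hull is taken here. The min–max theorem of [BIS] corresponds to matroids with $k=1$ and $w_1=1$. A general single weight gives the integral version of the weighted theorem [Lo, Theorem 5.16].

Theorem A answers Lovász's question if "vertex" is read as "strongly exposed point". A point $f\in P$ is *strongly exposed* if, for some $w\in L^\infty$, every maximizing sequence for $\langle w,\cdot\rangle$ on $P$ converges to $f$ in $L^1$. Extreme points would not work, since they can be fractional even for one matroid [BIS].

**Corollary 1.** *If $\varphi_1,\varphi_2$ are integral, every strongly exposed point of $P$ is integer-valued. For two matroids, the strongly exposed points of $P$ are exactly the indicators of common independent sets, and each is strongly exposed in both $P(\varphi_1)$ and $P(\varphi_2)$.*

To state the other results, put $h(X)=\varphi_1(X)+\varphi_2(X^c)-\nu\ge0$ and

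$$\Sigma_\kappa=\overline{\{\varphi_1(X):h(X)\le\kappa\}},\qquad \Sigma=\bigcap_{\kappa>0}\Sigma_\kappa .$$

We call the compact set $\Sigma\subseteq[0,\nu]$ the *tight spectrum*. It consists of the limits of $\varphi_1(X_n)$ along sequences with $h(X_n)\to0$. Let $\lambda$ denote Lebesgue measure.

The next theorem needs no integrality, continuity or reference measure.

**Theorem B (stability).** *Let $\varphi_1,\varphi_2$ be rank functions on a set-algebra. If $\alpha\in\mathcal P$ and $\alpha(J)=\nu-d$ with $d>0$, then some $\beta\in\mathcal F$ satisfies, in total variation norm,*

$$\|\alpha-\beta\|\le\omega(d):=d+2\varphi_1(J)\sqrt d+2\lambda\big(\Sigma_{\sqrt d}+[-d,0]\big).$$

*The function $\omega$ is increasing, and $\omega(d)\to2\lambda(\Sigma)$ as $d\to0$. The factor $2$ in this limiting bound cannot be lowered.*

**Theorem C (attainment).**

*(a) Let $\varphi_1,\varphi_2$ be integral, and suppose that $\varphi_1(X)\to0$ as $\mu(X)\to0$. (Both hypotheses hold for matroids.) If $\lambda(\Sigma)=0$, then the maximum in (1) is attained by an integer-valued function, and such maximizers are weakly dense in $\mathcal F$. For matroids they form a dense $G_\delta$ subset of $\mathcal F$.*

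*(b) Every compact set $\Lambda\subseteq[0,\infty)$ with $\lambda(\Lambda)>0$ is the tight spectrum of two matroids that have no common independent set of measure $\nu$.*

A linear expansion inequality such as $h(X)\ge c\min\{\varphi_1(X),\varphi_2(X^c)\}$ forces $\Sigma\subseteq\{0,\nu\}$. Theorem C needs no rate of expansion, and it allows $\Sigma$ to be any null set.

This gives a new result already for matchings. A graphing with vertex probability measure $\pi$ is *strongly ergodic* if $\pi(\partial A_n)\to0$ implies $\pi(A_n)(1-\pi(A_n))\to0$. Here $\partial A$ is the set of vertices of $A$ with a neighbour outside $A$. Our graphings have bounded degree and atomless $\pi$, and "bipartite" means that there is a Borel bipartition.

**Corollary 2.** *Every strongly ergodic regular bipartite graphing has a measurable perfect matching. Every strongly ergodic graphing with even degrees has a measurable balanced orientation. Both statements hold up to null sets.*

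The corresponding results in [LN, BHT] use linear expansion. Section 6 shows that strong ergodicity does not imply it.

### Sources of the methods

Lemma 3 and Corollary 5 below are known, and their proofs are included for completeness. Lemma 4 is a local form of the shortest augmenting path argument [Cu], whose measurable version is due to [BIS]. Lemma 7 uses weight splitting [Fr]. Patching two Lagrangian optima, as in Lemma 8, is an idea from [BBGS]. The last step for Theorem A is a Frank–Wolfe step [FW]. A finite relative of Theorem A, proved by randomized rounding, is in [CVZ]. The examples in Section 5 are nested matroids, a class studied in [BIS].

## 2. Duality and stability

In this section $\mathcal B$ is any set-algebra. A *simple* function is a measurable function with finitely many values. For simple $p\ge0$ write

$$\alpha(p)=\int p\,d\alpha,\qquad \hat\varphi(p)=\int_0^\infty\varphi\{p\ge t\}\,dt.$$

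The sets $\mathrm{mm}(\varphi)$, $\mathcal P$ and $\mathcal F$ are convex, and they are compact for setwise convergence by Tychonoff's theorem. We use two standard facts.

- **Greedy theorem** [Lo, Theorem 5.5]. For every finite chain of sets, some $\alpha\in\mathrm{mm}(\varphi)$ agrees with $\varphi$ on the chain. Hence $\hat\varphi(p)=\max_{\alpha\in\mathrm{mm}(\varphi)}\alpha(p)$.
- **Minimax theorem** [Fa]. Let $F(x,y)$ be affine in each variable and continuous in $x$, where $x$ ranges over a compact convex set and $y$ over a convex set. Then $\max_x\inf_yF=\inf_y\max_xF$.

Put $\mathrm{opt}(w)=\max_{\alpha\in\mathcal P}\alpha(w)$.

For simple $p,q\ge0$ and $\theta\in[0,1)$, let $p_\theta=\lfloor p+\theta\rfloor$ and $q_\theta=\lceil q-\theta\rceil$. These functions are nonnegative and integer-valued, and their averages over $\theta$ are $p$ and $q$. Since $\{p_\theta\ge k\}=\{p\ge k-\theta\}$ and $\{q_\theta\ge k\}=\{q>k-1+\theta\}$, we have

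$$|p_\theta+q_\theta-p-q|<1,\qquad \int_0^1\big(\hat\varphi_1(p_\theta)+\hat\varphi_2(q_\theta)\big)\,d\theta=\hat\varphi_1(p)+\hat\varphi_2(q). \tag{2}$$

**Lemma 3** (cf. [Lo, Theorem 5.16]). *For simple $w\ge0$,*

$$\mathrm{opt}(w)=\inf\{\hat\varphi_1(p)+\hat\varphi_2(q):\ p,q\ge0\text{ simple},\ p+q=w\}.$$

*If $w$ is integer-valued, the infimum may be restricted to integer-valued $p,q$.*

*Proof.* The inequality $\le$ is clear. By the greedy and minimax theorems, there are $\alpha_i\in\mathrm{mm}(\varphi_i)$ such that the right side equals $\inf_{0\le p\le w}\big(\alpha_1(p)+\alpha_2(w-p)\big)$. Take $p=w1_Y$ and optimize $Y$ separately on each set where $w$ is constant. This bounds the infimum by $(\alpha_1\wedge\alpha_2)(w)$, and the lattice meet $\alpha_1\wedge\alpha_2$ belongs to $\mathcal P$. The last assertion follows from (2). ∎

**Proof of the bound in Theorem B.** Put $\kappa=\sqrt d$ and

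$$\Delta=d\,\varphi_1(J)/\kappa+\lambda(\Sigma_\kappa+[-d,0]).$$

*Step 1.* Let $N\ge1$ be an integer and $A\in\mathcal B$. Let $p,q\ge0$ be integer-valued with $p+q=N+1_A$. We claim that

$$\hat\varphi_1(p)+\hat\varphi_2(q)\ge N\nu+\alpha(A)-\Delta. \tag{3}$$

Put

$$X_k=\{p\ge k\},\quad Y_k=\{q\ge N+1-k\},\quad a_k=\varphi_1(X_k),\quad b_k=\varphi_2(Y_k).$$

For $0\le k\le N$, the sets $Z_k=(X_{k+1}\cup Y_k)^c=\{p=k,\ q=N-k\}$ partition $A^c$. Define

$$e_k=\nu-\alpha(Z_k)-a_{k+1}-b_k .$$

Since $a_{k+1}+b_k\ge\alpha(X_{k+1}\cup Y_k)$, we have $e_k\le d$. Using this for $k=0$,

$$\hat\varphi_1(p)+\hat\varphi_2(q)=\sum_{k=0}^N(a_{k+1}+b_k)=N\nu+\alpha(A)+d-\sum_{k=0}^Ne_k\ \ge\ N\nu+\alpha(A)-\sum_{k=1}^Ne_k .$$

For $1\le k\le N$ we have $X_k^c\subseteq Y_k$, so $a_k+b_k\ge\nu+h(X_k)$. Therefore

$$e_k+h(X_k)\le a_k-a_{k+1}.$$

The intervals $(a_{k+1},a_k]$ are disjoint subsets of $[0,\varphi_1(J)]$. Split the indices $k\ge1$ with $e_k>0$ into two classes.

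- If $h(X_k)>\kappa$, then $a_k-a_{k+1}>\kappa$. There are at most $\varphi_1(J)/\kappa$ such indices, and each has $e_k\le d$.
- If $h(X_k)\le\kappa$, then $a_k\in\Sigma_\kappa$. The corresponding intervals $(a_k-e_k,a_k]$ are disjoint subsets of $\Sigma_\kappa+[-d,0]$.

So $\sum_{k=1}^Ne_k\le\Delta$, which proves (3).

*Step 2.* Let $u:J\to[0,1]$ be simple, and let $p+q=N+u$ with $p,q\ge0$ simple. By (2), $p_\theta+q_\theta=N+1_{A_\theta}$ for some set $A_\theta$, and $\int_0^1 1_{A_\theta}\,d\theta=u$. Averaging (3) and applying Lemma 3 gives

$$\mathrm{opt}(N+u)\ge N\nu+\alpha(u)-\Delta .$$

Let $\beta_N$ attain the left side. Since $\beta_N(u)\le\beta_N(J)\le\nu$, we get $\beta_N(u)\ge\alpha(u)-\Delta$ and $\beta_N(J)\to\nu$ as $N\to\infty$. Any cluster point $\beta$ of this sequence lies in $\mathcal F$ and satisfies $\beta(u)\ge\alpha(u)-\Delta$.

By the minimax theorem, a single $\beta\in\mathcal F$ satisfies this inequality for all $u$. Then

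$$\|\beta-\alpha\|=(\beta-\alpha)(J)+2\sup_A(\alpha-\beta)(A)\le d+2\Delta=\omega(d).$$

Finally, the compact sets $\Sigma_{\sqrt d}+[-d,0]$ decrease to $\Sigma$ as $d\downarrow0$, so $\omega(d)\downarrow2\lambda(\Sigma)$. ∎

The optimality of the factor $2$ is proved in Section 5.

## 3. Small changes of common independent sets

In Sections 3 and 4, sets are taken modulo null sets when we work with matroids. They form a complete metric space under $\mu(X\triangle Y)$. In a closed family of sets, every member lies below a maximal member and above a minimal one. This follows from Zorn's lemma, since the supremum and infimum of a chain are limits of sequences from the chain.

A rank function $r\le\mu$ is 1-Lipschitz in this metric. Its independent sets form a closed family, closed under taking subsets. A set $I$ is independent exactly when $1_I\in P(r)$. Every member of $\mathrm{mm}(r)$ has a density with values in $[0,1]$.

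Let $r$ be a matroid. The supersets of $X$ of rank $r(X)$ form a closed family, which is closed under unions by submodularity. Its largest member is denoted $\operatorname{cl}X$. Submodularity gives $r(Z\cup X)=r(Z\cup\operatorname{cl}X)$ for all $Z$. So $\operatorname{cl}$ is monotone and idempotent, and a basis of $X$ has the same closure as $X$. We use three facts.

- **(F1)** If $\operatorname{cl}B=\operatorname{cl}B'$, then $Z\cup B$ and $Z\cup B'$ have the same rank and the same closure, for every $Z$.
- **(F2)** If $I$ is independent and $Z\not\subseteq\operatorname{cl}I$, then $I\cup U$ is independent for some non-null $U\subseteq Z\setminus I$.
- **(F3)** If $I$ is independent and $A,A'\subseteq I$, then $I\cap\operatorname{cl}A=A$ and $\operatorname{cl}A\cap\operatorname{cl}A'=\operatorname{cl}(A\cap A')$.

Fact (F1) follows from the identity above, and (F2) from (M). Fact (F3) follows from the inequalities $\mu(I\cap\operatorname{cl}A)\le r(A)=\mu(A)$ and

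$$r(\operatorname{cl}A\cap\operatorname{cl}A')\le\mu(A)+\mu(A')-\mu(A\cup A')=r(A\cap A').$$

Finite direct sums of matroids are matroids. So are truncations $\min(r,c)$, because $\mu$ is atomless. For disjoint $C,D$, the *minor* $Z\mapsto r(Z\cup C)-r(C)$ is a matroid on $D$. To see this, fix a basis $B$ of $C$. By (F1), $Z$ is independent in the minor exactly when $Z\cup B$ is independent, so (M) is inherited.

Now let $\varphi_i=r_i$ be two matroids, with closures $\operatorname{cl}_i$, and let $\mathcal I$ be the family of common independent sets.

**Lemma 4 (small augmentations).** *Let $I\in\mathcal I$ and $d=\nu-\mu(I)>0$. There are arbitrarily small $t>0$ for which some $I'\in\mathcal I$ satisfies*

$$\mu(I')=\mu(I)+t,\qquad \mu(I\triangle I')\le\big(1+2\mu(J)/d\big)\,t.$$

*Proof.* Start with $A_0=\emptyset$. Given $A_k\subseteq I$, put

$$S_k=J\setminus\operatorname{cl}_1(I\setminus A_k).$$

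If $S_k\not\subseteq\operatorname{cl}_2I$, stop and call $k$ the *depth* of $I$. Otherwise let $A_{k+1}$ be the smallest subset of $I$ with $S_k\subseteq\operatorname{cl}_2A_{k+1}$. It exists because such subsets form a closed family, closed under intersections by (F3).

By (F3), $S_k\cap I=A_k$. Hence $A_k\subseteq A_{k+1}$ and $S_k\subseteq S_{k+1}$. Also

$$\nu\le r_1(S_k^c)+r_2(S_k)\le\mu(I)-\mu(A_k)+\mu(A_{k+1}).$$

So $\mu(A_k)$ grows by at least $d$ at each step, and the depth is at most $\mu(J)/d$. It now suffices to prove the following claim, by induction on $n$.

*Claim.* If $I\in\mathcal I$ has depth $n$, then for every $\varepsilon>0$ there are $t\in(0,\varepsilon)$ and $I'\in\mathcal I$ with

$$\mu(I')=\mu(I)+t,\qquad\mu(I\setminus I')\le nt,\qquad I\triangle I'\subseteq S_n,\qquad I\subseteq\operatorname{cl}_2I'.$$

By (F2), there is a non-null $U\subseteq S_n\setminus I$ such that $I\cup U$ is $r_2$-independent. Using (F2) again, shrink $U$ so that $(I\setminus A_n)\cup U$ is $r_1$-independent and $0<\mu(U)<\varepsilon$. If $n=0$, take $I'=I\cup U$.

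Let $n\ge1$. Write $A=A_{n-1}$, $S=S_{n-1}$ and $B=I\setminus A$, so that $\operatorname{cl}_1B=S^c$.

*An exchange that lowers the depth.* The set $U$ is disjoint from $\operatorname{cl}_2I\supseteq S$, so $U\subseteq\operatorname{cl}_1B$. Extend $(I\setminus A_n)\cup U$ to an $r_1$-basis $B^*=(B\setminus V)\cup U$ of $B\cup U$. Then

$$V\subseteq A_n\setminus A,\qquad\mu(V)=\mu(U),\qquad\operatorname{cl}_1B^*=\operatorname{cl}_1B.$$

The set $I^*=A\cup B^*$ is $r_1$-independent by (F1). It is $r_2$-independent as a subset of $I\cup U$.

The construction applied to $I^*$ produces the same $A_k$ and $S_k$ for $k\le n-1$. Indeed, if $A_k$ is the same, then so is $S_k$, by (F1). If moreover $k\le n-2$, then $A_{k+1}\subseteq A\subseteq I^*$ is minimal among the sets whose $r_2$-closure contains $S_k$, so $A_{k+1}$ is the same too.

If $S\subseteq\operatorname{cl}_2I^*$, then (F3), applied inside $I\cup U$, gives $S\subseteq\operatorname{cl}_2(A_n\setminus V)$. This contradicts the minimality of $A_n$. Thus $I^*$ has depth $n-1$.

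Apply the induction hypothesis to $I^*$, with $\mu(U)$ in place of $\varepsilon$. We obtain $t\in(0,\mu(U))$ and $I''=W\cup B^*\in\mathcal I$, where

$$W\subseteq S,\qquad\mu(W)=\mu(A)+t,\qquad\mu(A\setminus W)\le(n-1)t,\qquad I^*\subseteq\operatorname{cl}_2I''.$$

*Undoing the unused part of the exchange.* We have

$$r_2(I''\cup V)\ge r_2(I^*\cup V)=\mu(I)+\mu(V)=\mu(I'')+\mu(V)-t.$$

By (M) and atomlessness, there is $V'\subseteq V$ of measure $t$ such that

$$I''\cup(V\setminus V')=W\cup(B\setminus V')\cup U$$

is $r_2$-independent.

The set $(B\setminus V')\cup U$ lies between $B^*$ and $\operatorname{cl}_1B^*$. So it has an $r_1$-basis $B'=(B\setminus V')\cup U'$ with $U'\subseteq U$, $\mu(U')=t$ and $\operatorname{cl}_1B'=\operatorname{cl}_1B^*$.

Put $I'=W\cup B'$. This set is $r_2$-independent by the choice of $V'$. It is $r_1$-independent by (F1), on comparison with $I''$. The first three assertions of the claim follow from the construction. Finally, $I\cup I'\subseteq(\operatorname{cl}_2I)\cup U'$ gives

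$$r_2(I\cup I')\le\mu(I)+t=r_2(I'),$$

which is the fourth. ∎

**Corollary 5** [BIS]. $\sup_{I\in\mathcal I}\mu(I)=\nu$.

*Proof.* The inequality $\le$ is clear. Let $0<\delta<1$. Ekeland's principle [Ek], applied to the bounded continuous function $\mu$ on the complete space $\mathcal I$, gives $I\in\mathcal I$ such that

$$\mu(I')\le\mu(I)+\delta\mu(I\triangle I')\qquad\text{for all }I'\in\mathcal I.$$

By Lemma 4, $\nu-\mu(I)\le2\delta\mu(J)/(1-\delta)$. Let $\delta\to0$. ∎

**Lemma 6 (interpolation).** *Let $K_0,K_1\in\mathcal I$ and $b<\min\{\mu(K_0),\mu(K_1)\}$. Let $\ell\in L^\infty$ and $\ell(K_0)\le s\le\ell(K_1)$. Then some $K\in\mathcal I$ satisfies*

$$K\subseteq K_0\cup K_1,\qquad \mu(K)\ge b,\qquad \ell(K)=s.$$

*Proof.* Consider the sets $K\in\mathcal I$ with $K\subseteq K_0\cup K_1$, $\mu(K)\ge b$ and $\ell(K)\le s$. They form a closed family containing $K_0$. Choose a member $K$ for which $K\triangle K_1$ is minimal under inclusion, and suppose that $\ell(K)<s$. Then $K\ne K_1$.

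If $\mu(K)\ge\mu(K_1)$, then $K\setminus K_1$ is non-null and $\mu(K)>b$. Deleting a small non-null part of $K\setminus K_1$ contradicts minimality.

If $\mu(K)<\mu(K_1)$, take the two minors with $C=K\cap K_1$ and $D=K\triangle K_1$. Both $K\setminus K_1$ and $K_1\setminus K$ are common independent sets of these minors, and the second is larger. Lemma 4 gives sets $K'\in\mathcal I$ arbitrarily close to $K$ with

$$K\cap K_1\subseteq K'\subseteq K\cup K_1,\qquad\mu(K')>\mu(K).$$

A sufficiently close $K'$ belongs to the family and has $K'\triangle K_1\subsetneq K\triangle K_1$. This is again a contradiction. ∎

## 4. Proof of the rounding theorem

We first treat two matroids, scaled so that $\mu(J)=1$. We control one linear functional, then two, then any finite number.

The first lemma converts "nearly maximum weight" into "nearly maximum measure" for an auxiliary pair of matroids. Let $J^+$ be the disjoint union of $J$ and an atomless space of measure $1$, with the measure still denoted $\mu$.

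**Lemma 7.** *Let $w:J\to\{0,\dots,m\}$ be measurable and $\eta>0$. There are two matroids on $J^+$ whose family $\mathcal I^*$ of common independent sets has the following properties.*

*(a) Some $K\in\mathcal I^*$ has $\mu(K)\ge1-2\eta$.*

*(b) If $I\in\mathcal I$ and $w(I)\ge\mathrm{opt}(w)-\eta$, then some $K\in\mathcal I^*$ has $\mu(K)\ge1-2\eta$, $K\cap J\subseteq I$ and $\mu(I\setminus K)\le2\eta$.*

*(c) If $K\in\mathcal I^*$, then $K\cap J\in\mathcal I$ and $w(K\cap J)\ge\mathrm{opt}(w)-2m(1-\mu(K))$.*

*Proof.* By Lemma 3, choose integer-valued $p_1,p_2\ge0$ with $p_1+p_2=w$ and

$$\hat r_1(p_1)+\hat r_2(p_2)\le\mathrm{opt}(w)+\eta.$$

Fix $i\in\{1,2\}$. Put $X_0=J^+$, and $X_k=\{p_i\ge k\}\subseteq J$ for $1\le k\le m+1$. Define

$$r_i^+(Z)=\min\{1,\ r_i(Z\cap J)+\mu(Z\setminus J)\},$$

$$r_i^*(Z)=\sum_{k=0}^m\Big(r_i^+\big((Z\cap X_k)\cup X_{k+1}\big)-r_i^+(X_{k+1})\Big).$$

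The function $r_i^+$ is a matroid that agrees with $r_i$ on subsets of $J$. The function $r_i^*$ is a direct sum of minors of $r_i^+$, so it is also a matroid. We use the pair $r_1^*,r_2^*$.

Extend $f\in P$ to a function $f^+:J^+\to[0,1]$ of integral $1$. Then $f^+\in P(r_i^+)$, so

$$f^+\big(Z\cap(X_k\setminus X_{k+1})\big)\le r_i^+\big((Z\cap X_k)\cup X_{k+1}\big)-f(X_{k+1}).$$

Summing over $k$ gives

$$f^+(Z)\le r_i^*(Z)+\gamma_i,\qquad\text{where }\gamma_i=\hat r_i(p_i)-\langle p_i,f\rangle. \tag{4}$$

Note that $\gamma_1+\gamma_2\le\mathrm{opt}(w)-\langle w,f\rangle+\eta$.

(a) Take $f$ with $\langle w,f\rangle=\mathrm{opt}(w)$. By (4), $r_1^*(Z)+r_2^*(J^+\setminus Z)\ge1-\eta$ for all $Z$. Apply Corollary 5.

(b) Take $f=1_I$, and choose the extension to be an indicator $1_{I^+}$. By (4), $r_i^*(I^+)\ge1-\gamma_i$, where $\gamma_1+\gamma_2\le2\eta$. Let $K$ be the intersection of an $r_1^*$-basis and an $r_2^*$-basis of $I^+$. Then $\mu(I^+\setminus K)\le2\eta$.

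(c) By submodularity, the $k$th term of $r_i^*(Z)$ is at most $r_i^+(Z\cap X_k)-r_i^+(Z\cap X_{k+1})$. Hence $r_i^*\le r_i^+$, and $K\cap J\in\mathcal I$. For $1\le k\le m$,

$$\mu(K\setminus X_k)\le r_i^*(J^+\setminus X_k)=1-r_i(X_k).$$

So $\mu(K\cap X_k)\ge r_i(X_k)-(1-\mu(K))$. Sum over $k$ and $i$, and use $\hat r_1(p_1)+\hat r_2(p_2)\ge\mathrm{opt}(w)$. ∎

Parts (a) and (c), with $\eta\to0$, give

$$\sup_{I\in\mathcal I}w(I)=\mathrm{opt}(w). \tag{5}$$

By scaling and uniform approximation, (5) holds for every simple $w\ge0$. It then holds for every simple $w$, since neither side changes when $w$ is replaced by its positive part $w_+$.

**Lemma 8 (two functionals).** *Let $\ell,w$ be simple, $g\in P$ and $\varepsilon>0$. There is $I\in\mathcal I$ with*

$$|\ell(I)-\langle\ell,g\rangle|<\varepsilon,\qquad w(I)>\langle w,g\rangle-\varepsilon.$$

*Proof.* Map $f\mapsto(\langle\ell,f\rangle,\langle w,f\rangle)\in\mathbb R^2$. Let $Q$ be the image of $P$, and let $C$ be the closure of the image of $\{1_I:I\in\mathcal I\}$. Both sets are compact. By (5), $Q$ is the convex hull of $C$, so $C$ contains the extreme points of $Q$.

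Put $s=\langle\ell,g\rangle$, and let $z$ be the highest point of $Q$ with first coordinate $s$. It suffices to prove that $z\in C$.

We may assume that $z$ is not extreme. Then $z$ is interior to a segment in $Q$, and this segment is not vertical. As $z$ is a boundary point of $Q$, there is a supporting line at $z$, and it must contain the segment. Write this line as

$$c_1x+c_2y=\mathrm{opt}(u),\qquad\text{where } u=c_1\ell+c_2w,\quad c_2\ne0.$$

It now suffices to find $I\in\mathcal I$ with $\ell(I)=s$ and $u(I)$ arbitrarily close to $\mathrm{opt}(u)$.

The line meets $Q$ in a segment whose endpoints are extreme, and hence lie in $C$. So there is $\sigma>0$ such that for every $\delta>0$ there are $I_0,I_1\in\mathcal I$ with

$$u(I_j)\ge\mathrm{opt}(u)-\delta,\qquad\ell(I_0)\le s-\sigma,\qquad\ell(I_1)\ge s+\sigma. \tag{6}$$

Deleting $I_j\cap\{u<0\}$ can increase $u(I_j)$ by at most $\delta$. Since $u$ is simple, this set has measure $O(\delta)$. After halving $\sigma$, we may therefore also require $I_j\subseteq\{u\ge0\}$.

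Let $0<\eta<1$ with $2\eta\|\ell\|_\infty<\sigma$. Apply Dirichlet's simultaneous approximation theorem to the finitely many values of $u_+$. It gives an integer $N\ge1$ and an integer-valued simple $v\ge0$ with

$$|Nu_+-v|\le\eta/3.$$

Then $m:=\max v\le N(\|u\|_\infty+1)$ and $|\mathrm{opt}(v)-N\,\mathrm{opt}(u)|\le\eta/3$. Taking $\delta=\eta/(3N)$ in (6), we get $v(I_j)\ge\mathrm{opt}(v)-\eta$.

Apply Lemma 7 to $v$ and $\eta$, and extend $\ell$ by zero to $J^+$. Part (b) gives $K_0,K_1\in\mathcal I^*$ of measure at least $1-2\eta$, with $K_j\cap J\subseteq I_j$ and $\ell(K_0)<s<\ell(K_1)$. By Lemma 6, there is $K\in\mathcal I^*$ with

$$K\subseteq K_0\cup K_1,\qquad \mu(K)\ge1-3\eta,\qquad \ell(K)=s.$$

Put $I=K\cap J$. Then $\ell(I)=s$ and $I\subseteq\{u\ge0\}$. By Lemma 7(c), $I\in\mathcal I$ and

$$Nu(I)\ge v(I)-\eta/3\ge\mathrm{opt}(v)-6m\eta-\eta/3\ge N\,\mathrm{opt}(u)-6m\eta-\eta.$$

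Thus $u(I)\ge\mathrm{opt}(u)-(6\|u\|_\infty+7)\eta$. Let $\eta\to0$. ∎

**Proof of Theorem A for matroids.** We show that the indicators of members of $\mathcal I$ are weakly dense in $P$. The floor and ceiling condition is obtained in the general case below.

Fix $f\in P$ and a finite measurable partition $E_1,\dots,E_n$ of $J$. Define

$$Tg=(g(E_1),\dots,g(E_n))\in\mathbb R^n.$$

In the Euclidean norm, $|Tg|\le\|g\|_1$. Bounded functions are uniform limits of simple ones, so it suffices to show that

$$\rho:=\inf_{I\in\mathcal I}|T(f-1_I)|=0.$$

Take any $I\in\mathcal I$, and put

$$v=T(f-1_I),\qquad t=|v|^2\le1,\qquad g=(1-t)1_I+tf\in P.$$

Let $w=\sum_jv_j1_{E_j}$ and $\ell=1-2\cdot1_I$. For every measurable $g':J\to[0,1]$,

$$\langle\ell,g'-1_I\rangle=\|g'-1_I\|_1,\qquad\langle w,g'-1_I\rangle=v\cdot T(g'-1_I).$$

For $g'=g$, the first quantity is at most $t$ and the second equals $t|v|^2$. By Lemma 8, there is $I'\in\mathcal I$ such that $y=T(1_{I'}-1_I)$ satisfies

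$$|y|\le t+\varepsilon,\qquad v\cdot y\ge t|v|^2-\varepsilon.$$

Therefore

$$\rho^2\le|v-y|^2\le|v|^2-2t|v|^2+2\varepsilon+(t+\varepsilon)^2 .$$

Letting $\varepsilon\to0$ gives $\rho^2\le|v|^2-|v|^4$. Now choose $I$ so that $|v|\to\rho$. We get $\rho^2\le\rho^2-\rho^4$, so $\rho=0$. ∎

**Proof of Theorem A in general.** Put $a=\lfloor f\rfloor$ and $E=\{f>a\}$, and define

$$r_i(X)=\inf_{Y\in\mathcal B}\Big(\varphi_i(Y)-a(Y)+\mu\big((X\cap E)\setminus Y\big)\Big).$$

This function is increasing, and $0\le r_i(X)\le\mu(X\cap E)$. It is submodular, because $\varphi_i-a$ is submodular and

$$1_{(X\cup X')\setminus(Y\cup Y')}+1_{(X\cap X')\setminus(Y\cap Y')}\le1_{X\setminus Y}+1_{X'\setminus Y'}. \tag{7}$$

For $0\le g\in L^1$ we have

$$g\in P(r_i)\iff g\le1_E\ \text{ and }\ a+g\in P(\varphi_i). \tag{8}$$

For the forward implication, take $Y=\emptyset$ and $Y=X$. For the converse, use $g(X)\le g(Y)+g(X\setminus Y)$.

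To verify (M), extend the given independent subset of $X$ to a maximal one, $I$, and suppose that $\mu(I)<r_i(X)$. The greedy theorem gives $g\in P(r_i)$ with $g(I)=\mu(I)$ and $g(X)=r_i(X)$. Then $g=1$ on $I$, and $g'=g1_{X\setminus I}\ne0$. By (8), $a+1_I+g'\in P(\varphi_i)$. Integrality gives a non-null $U\subseteq(X\cap E)\setminus I$ with $a+1_{I\cup U}\in P(\varphi_i)$. By (8), this contradicts the maximality of $I$.

So $r_1,r_2$ are matroids, and $f-a\in P(r_1)\cap P(r_2)$. By the matroid case, there is a common independent set $I$ with $|\langle w_j,1_I-(f-a)\rangle|<\varepsilon$ for all $j$. By (8), $I\subseteq E$, and $x=a+1_I$ has all the required properties. ∎

**Proof of Corollary 1.** By Theorem A, every $w\in L^\infty$ has an integer-valued maximizing sequence in $P$. An $L^1$-limit of such a sequence is integer-valued. Conversely, the weight $2\cdot1_I-1$ strongly exposes $1_I$ among all functions with values in $[0,1]$. ∎

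## 5. Attainment and sharpness

**Proof of Theorem C(a).** The continuity hypothesis makes every $\alpha\in\mathcal P$ countably additive and absolutely continuous with respect to $\mu$. Hence $\mathcal P=P$.

Fix $f_0\in\mathcal F$, finitely many weights $w_j$ with $\|w_j\|_\infty\le1$, and $\varepsilon>0$. Since $\lambda(\Sigma)=0$, we can choose positive numbers $d_n\downarrow0$ with $\sum_{n\ge0}\omega(d_n)<\varepsilon$.

We construct integer-valued $x_n\in P$ with $x_n(J)\ge\nu-d_n$. Theorem A gives such an $x_0$ with $|\langle w_j,x_0-f_0\rangle|<\varepsilon$ for all $j$.

Given $x_n$, Theorem B gives $f\in\mathcal F$ with $\|f-x_n\|_1\le\omega(d_n)$. Let $s=\operatorname{sign}(f-x_n)$. Apply Theorem A to $f$, with the weights $1$ and $s$ and with error $d_{n+1}$, to obtain $x_{n+1}$. Then $x_{n+1}(J)\ge\nu-d_{n+1}$.

Since $x_n$ is integer-valued and $\lfloor f\rfloor\le x_{n+1}\le\lceil f\rceil$, we have $|x_{n+1}-x_n|=s\cdot(x_{n+1}-x_n)$. Consequently

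$$\|x_{n+1}-x_n\|_1\le\langle s,f-x_n\rangle+d_{n+1}\le2\omega(d_n).$$

So $x_n$ converges in $L^1$ to an integer-valued $x\in\mathcal F$, and $|\langle w_j,x-f_0\rangle|<3\varepsilon$ for all $j$. This proves existence and density.

For matroids, the functional $f\mapsto\int f(1-f)\,d\mu$ is nonnegative, concave and norm-continuous on $\mathcal F$. It is therefore weakly upper semicontinuous. Its zero set, which is the set of integral maximizers, is a $G_\delta$. ∎

**Proof of Theorem C(b).** First assume that $\min\Lambda=0$, and let $L=\max\Lambda$. Fix $M\ge2$. On $J=[0,L]$ with $\mu=M\lambda$, define

$$r_1(X)=\min_{t\in\Lambda}\big(t+\mu(X\cap(t,L])\big),\qquad r_2(X)=\min_{t\in\Lambda}\big(L-t+\mu(X\cap[0,t])\big).$$

*These are matroids.* By (7), $r_1$ is a rank function, and $r_1\le\mu$. A set $I$ is $r_1$-independent exactly when $\mu(I\cap[0,t])\le t$ for all $t\in\Lambda$.

Let $I$ be a maximal independent subset of $X$, and let $t$ be the largest point of $\Lambda$ at which equality holds. For every $t'\in(t,L]$, the slack is bounded away from zero on the compact set $\Lambda\cap[t',L]$. So $(X\setminus I)\cap(t',L]$ is null, since otherwise a small part of it could be added to $I$. Thus

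$$\mu(I)=t+\mu(X\cap(t,L])\ge r_1(X),$$

which proves (M). The case of $r_2$ is symmetric.

*The tight spectrum.* Let $D(X)=\min_{t\in\Lambda}\lambda(X\triangle[0,t])$. We have

$$r_1(X)-\lambda(X)=\min_{t\in\Lambda}\big(\lambda([0,t]\setminus X)+(M-1)\lambda(X\setminus[0,t])\big).$$

This lies between $D(X)$ and $(M-1)D(X)$. The same bounds hold for $r_2(X^c)-\lambda(X^c)$. It follows that $\nu=L$, that $h\ge2D$, and that $r_1(X)$ is within $MD(X)$ of $\Lambda$. For $t\in\Lambda$, the set $X=[0,t]$ has $h(X)=0$ and $r_1(X)=t$. Hence $\Sigma=\Lambda$.

*Non-attainment.* Let $f\in\mathcal F$ and $t\in\Lambda$. Then $f([0,t])\le t$, $f((t,L])\le L-t$ and $f(J)=L$, so $f([0,t])=t$. Almost every point of $\Lambda$ is non-isolated in $\Lambda$. Lebesgue's differentiation theorem therefore gives

$$f=1/M\quad\text{almost everywhere on }\Lambda. \tag{9}$$

Since $\lambda(\Lambda)>0$, no member of $\mathcal F$ is an indicator.

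*The case $c=\min\Lambda>0$.* Construct the example for $\Lambda-c$. Add a direct summand of measure $2c$ with the rank functions $\min(\mu,c)$ and $\mu$. On this summand $h(X)=\min\{c,\mu(X^c)\}$, so its tight spectrum is $\{c\}$. Both $\nu$ and $h$ add over direct sums. So the sum has tight spectrum $\Lambda$, and its optimum is still not attained by a set. ∎

**Optimality of the factor 2 in Theorem B.** Use the example above with $\min\Lambda=0$. The constant function $1/M$ belongs to $\mathcal F$. By Theorem A, there are $I_n\in\mathcal I$ with $\mu(I_n)\to\nu$ and $\mu(I_n\cap\Lambda)\to\lambda(\Lambda)$. By (9),

$$\inf_{f\in\mathcal F}\|1_{I_n}-f\|_1\ge\Big(1-\frac1M\Big)\mu(I_n\cap\Lambda)+\frac1M\mu(\Lambda\setminus I_n)\longrightarrow2\Big(1-\frac1M\Big)\lambda(\Sigma).$$

Let $M\to\infty$. ∎

## 6. Graphings

Corollary 2 follows from a more general statement.

**Theorem 9.** *Let $G$ be a strongly ergodic bipartite graphing with edge set $E$. Let $e\mapsto f_e\in(0,1)$ be measurable, and suppose that $b(v)=\sum_{e\ni v}f_e$ is an integer for every vertex $v$. Then there is a measurable $H\subseteq E$ with $\deg_H=b$ almost everywhere. Moreover, $f$ lies in the weak closure of the indicators of such sets $H$.*

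*Proof.* Let $V_1,V_2$ be the two sides. For measurable $X\subseteq E$ put

$$\mu(X)=\int_{V_1}\deg_X\,d\pi=\int_{V_2}\deg_X\,d\pi,\qquad r_i(X)=\int_{V_i}\min(b,\deg_X)\,d\pi.$$

Each $r_i$ is a matroid. To verify (M), add available edges at each vertex of $V_i$, in a fixed Borel order, until its degree reaches $\min(b,\deg_X)$. We have $f\in P$ and $f(E)=r_1(E)=r_2(E)$, so $\nu=f(E)$ and $f\in\mathcal F$.

Call a vertex *mixed* for $X$ if it meets both $X$ and $X^c$. For a non-isolated vertex put $c(v)=\min_{e\ni v}\min(f_e,1-f_e)>0$. The quantity

$$\min(b(v),\deg_X(v))-\sum_{e\in X,\ e\ni v}f_e$$

is nonnegative, and it is at least $c(v)$ when $v$ is mixed. The same holds with $X^c$ in place of $X$. Hence

$$h(X)=\big(r_1(X)-f(X)\big)+\big(r_2(X^c)-f(X^c)\big)\ge\int_{\{v\text{ mixed}\}}c\,d\pi .$$

Suppose that $h(X_n)\to0$. Since $c>0$, the measure of the set of mixed vertices tends to $0$. Let $A_n$ be the set of vertices that meet $X_n$. Every vertex of $\partial A_n$ is mixed. By strong ergodicity, $\pi(A_n)$ tends to $0$ or to $1$ along a subsequence.

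In the first case, $\mu(X_n)\to0$. In the second case, $\mu(X_n^c)\to0$, because every vertex that meets $X_n^c$ is mixed or lies outside $A_n$. Thus $\Sigma\subseteq\{0,\nu\}$, and Theorem C(a) applies. A common independent set of measure $\nu$ has degree $b$ almost everywhere. ∎

**Proof of Corollary 2.** A strongly ergodic $k$-regular graphing has $k\ge2$, since $\pi$ is atomless. For the matching, apply Theorem 9 with $f=1/k$.

For the orientation, subdivide every edge and renormalize the measure. The resulting bipartite graphing is strongly ergodic. Indeed, a sequence of sets with vanishing boundary restricts to such a sequence in $G$. Outside a set of vanishing measure, a new vertex belongs to the set exactly when its neighbours do.

Apply Theorem 9 with $f=1/2$. The set $H$ selects one end of almost every original edge, and almost every original vertex is selected by half of its edges. Orient each edge towards its selected end. ∎

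**Graphings without linear expansion.** Start with any strongly ergodic $k$-regular bipartite graphing, for example an expanding one. Choose disjoint non-null edge sets $E_n$ with $\sum_n n\mu(E_n)<\infty$. Replace each edge of $E_n$ by a chain of $n$ copies of $K_{k,k}$ minus an edge, joined through their vertices of degree $k-1$.

After renormalization this is a $k$-regular bipartite graphing. It is strongly ergodic by the argument used for subdivisions, because the chains of length greater than $n$ have total measure tending to $0$. The set $A$ of left vertices in the chains of length $n$ has a neighbourhood of measure at most $\big(1+\frac1{kn}\big)\pi(A)$. So the Lyons–Nazarov condition fails, while Corollary 2 gives a measurable perfect matching.

## References

- [BBGS] A. Berger, V. Bonifaci, F. Grandoni, G. Schäfer, *Budgeted matching and budgeted matroid intersection via the gasoline puzzle*, Math. Program. 128 (2011), 355–372.
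- [BHT] F. Bencs, A. Hrušková, L. M. Tóth, *Factor-of-iid balanced orientation of non-amenable graphs*, arXiv:2106.12530.
- [BIS] K. Bérczi, A. Imolay, Á. Schweitzer, *Measurable matroids: foundations and min–max theorems*, arXiv:2608.16464.
- [BKS] M. Bowen, G. Kun, M. Sabok, *Perfect matchings in hyperfinite graphings*, arXiv:2106.01988.
- [Cu] W. H. Cunningham, *Improved bounds for matroid partition and intersection algorithms*, SIAM J. Comput. 15 (1986), 948–957.
- [CVZ] C. Chekuri, J. Vondrák, R. Zenklusen, *Multi-budgeted matchings and matroid intersection via dependent rounding*, Proc. SODA 2011.
- [Ed] J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in: Combinatorial Structures and Their Applications, Gordon and Breach, 1970, 69–87.
- [Ek] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.
- [Fa] K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. USA 39 (1953), 42–47.
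- [Fr] A. Frank, *A weighted matroid intersection algorithm*, J. Algorithms 2 (1981), 328–336.
- [FW] M. Frank, P. Wolfe, *An algorithm for quadratic programming*, Naval Res. Logist. Quart. 3 (1956), 95–110.
- [Ku] G. Kun, *The measurable Hall theorem fails for treeings*, preprint, 2021.
- [La] M. Laczkovich, *Closed sets without measurable matching*, Proc. Amer. Math. Soc. 103 (1988), 894–896.
- [LN] R. Lyons, F. Nazarov, *Perfect matchings as IID factors on non-amenable groups*, European J. Combin. 32 (2011), 1115–1125.
- [Lo] L. Lovász, *Submodular setfunctions, matroids and graph limits*, arXiv:2302.04704.
- [YZZ] J. Yu, J. Zhang, M. Zhou, *Submodular flows and extreme flows on measurable spaces*, arXiv:2606.01684.
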